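\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Br}{{\rm Br}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Spec}{{\rm Spec\,}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}

\begin{document}
\title[The sphere theorem for surface singularities]{The sphere theorem for surface singularities in positive and mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The link of a normal complex surface singularity is a prime $3$-manifold, and it is aspherical if its fundamental group is infinite. We prove analogs in residue characteristic $p>0$ for the full \'etale local fundamental group, wild part included. We also recover from this group the non-rational curves of a resolution.
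\end{abstract}
\maketitle

\section{Introduction}

Removing the singular point from a normal complex surface germ leaves a space $U$ which retracts onto a closed oriented $3$-manifold, the link. Mumford \cite{Mum} proved that the link is simply connected only if the germ is smooth. Wagreich \cite{Wag} determined the germs for which $\pi_1(U)$ is solvable, and the general picture is due to Neumann \cite{Neu}.

\begin{thm}[Neumann]
The link is irreducible. In particular $\pi_1(U)$ is not a nontrivial free product, and $U$ is aspherical if $\pi_1(U)$ is infinite. Apart from cyclic quotient and cusp singularities, $\pi_1(U)$ determines the weighted graph of the minimal good resolution.
\end{thm}

Now let $U$ be the punctured spectrum of a normal henselian surface singularity in residue characteristic $p>0$, and let $\pi$ be its \'etale fundamental group. The largest quotient of $\pi$ of order prime to $p$ is governed by the resolution graph, as Grothendieck--Murre \cite{GM} and Cutkosky--Srinivasan \cite{CS} showed. The group $\pi$ itself is not. Artin \cite{Ar} found two singularities of type $E_8$ in characteristic $5$, one with $\pi=1$ and one with $\pi=\Z/5$. It even happens that the prime to $p$ quotient is trivial, while an open subgroup of $\pi$ maps onto a nonabelian free pro-$\ell$ group (Example \ref{ex}). So there is no $3$-manifold to which Neumann's theorem could be applied.

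The known results on the whole group mostly concern the case where it is small. It is finite for rational double points \cite{Ar}, for $F$-regular singularities \cite{CRST} and for log terminal ones \cite{CRY}. Mumford's criterion has been extended by Esnault--Viehweg \cite{EV} and by Liedtke--Martin--Matsumoto \cite{LMM}.

Here we ask what becomes of Neumann's theorem for an arbitrary singularity. We prove (Theorem \ref{thmsphere}) that either $\pi$ has an open pro-$p$ subgroup, or else $U$ is a $K(\pi,1)$ for coefficients of order prime to $p$ and $\pi$ satisfies Poincar\'e duality in dimension $3$. In no case is $\pi$ a nontrivial free product. The groups fall into three classes (Theorem \ref{thmtypes}), according to whether the Picard varieties of the reduced exceptional divisors of the coverings of $U$ have maximal dimension $0$, maximal dimension $1$, or unbounded dimension. Finally, $\pi$ determines the non-rational exceptional curves, with their genera and decomposition groups, and the number of cycles of the graph (Theorem \ref{thmrec}). If no exceptional curve is rational, then under mild conditions it determines the weighted graph (Corollary \ref{corgraph}).

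Two points fall short of the complex picture. We do not know whether $\pi$ must be finite when it has an open pro-$p$ subgroup. And the weighted graph cannot be recovered in general, since the cones over a curve defined by an ample line bundle $L$ and by $L^{\otimes p}$ have the same group.

\section{Coverings of the punctured spectrum}

\subsection{Resolutions}
Let $A$ be an excellent normal henselian local domain of dimension $2$. We assume that its residue field $k$ is algebraically closed, of characteristic exponent $p\ge 1$. The ring $A$ need not contain a field. Put $X=\Spec A$ and $U=X\setminus\{x\}$, where $x$ is the closed point, and let $\pi$ be the \'etale fundamental group of $U$. The letter $\ell$ denotes a prime number different from $p$. We fix compatible isomorphisms $\mu_n\cong\Z/n$ for $n$ prime to $p$. A pro-$p'$ group is a profinite group of order prime to $p$.

A {\it covering} is a connected finite \'etale $V\to U$. It is the punctured spectrum of the normalization $Y$ of $X$ in $V$, and $Y$ satisfies the same assumptions as $X$.

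A {\it resolution} is a projective morphism $\tilde X\to X$, with $\tilde X$ regular and integral, which is an isomorphism over $U$ and whose reduced closed fibre $D=\bigcup_{i\in I}D_i$ is a strict normal crossings divisor. Resolutions exist by \cite{Lip2}. A resolution of $Y$ can be chosen to dominate a given $\tilde X$, and to be equivariant if $V\to U$ is Galois. Let $\Gamma$ be the dual graph of $D$, which is connected, and let $M=(D_i\cdot D_j)$. The matrix $M$ is negative definite, and the multidegree $\Pic(\tilde X)\to\Z^I$ is surjective \cite[Section~14]{Lip1}. It follows that a nonzero $\Q$-divisor $Z=\sum a_iD_i$ with $Z\cdot D_i\le 0$ for all $i$ has all $a_i>0$.

\begin{defn}
We put $g(U)=\sum_i g(D_i)$, $c(U)=b_1(\Gamma)$ and
$$h(U)=g(U)+c(U)=\dim\Pic^0(D).$$
We write $\sN(U)$ for the set of components of $D$ of positive genus.
\end{defn}

None of these changes when a closed point is blown up. The set $\sN(U)$ consists of the divisorial valuations centered at $x$ whose residue field is not rational. In particular, $g(U)>0$ implies $g(V)>0$ for every covering $V$.

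By proper base change, $\tilde X$ and $D$ have the same finite \'etale covers and the same cohomology with torsion coefficients. We use two theorems of Gabber \cite[Expos\'es~XVI and XVII]{ILO}, in the following form. Let $n$ be prime to $p$.

{\it Purity.} One has $H^1_D(\tilde X,\mu_n)=0$ and $H^2_D(\tilde X,\mu_n)=(\Z/n)^I$. For a closed point $z\in D$, let $W_z$ be the complement of $D$ in $\Spec\sO^h_{\tilde X,z}$. Then $H^*(W_z,\Z/n)$ is the exterior algebra on the Kummer classes of the equations of the branches of $D$ at $z$.

{\it Duality.} The cohomology of a constructible $\Z/n$-sheaf on $U$ vanishes in degrees $>3$. One has $H^3(U,\Z/n)\cong\Z/n$, and for a locally constant constructible $\Z/n$-sheaf $F$ the cup product
\begin{equation}\label{dual}
H^i(U,F)\times H^{3-i}(U,F^\vee)\to H^3(U,\Z/n)
\end{equation}
is a perfect pairing of finite groups.

\subsection{Abelian coverings and the Picard group}
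The normalization of $D$ gives the exact sequence
\begin{equation}\label{norm}
0\to H^1(\Gamma,\Z/n)\to H^1(D,\Z/n)\to\bigoplus_i H^1(D_i,\Z/n)\to 0,
\end{equation}
and shows that degrees identify $H^2(\tilde X,\mu_n)$ with $(\Z/n)^I$. The computation in the next lemma goes back to \cite{Mum}. For characteristic $p$, and for its relation to the Picard scheme, see \cite[Theorem~4.1]{EV}.

\begin{lem}\label{lemab}
\begin{itemize}
\item[1)] For $n$ prime to $p$ there is an exact sequence
$$0\to H^1(D,\Z/n)\to H^1(U,\Z/n)\to(\Z/n)^I\xrightarrow{M}(\Z/n)^I.$$
A torsor with image $u=(u_i)$ is given, locally on $\tilde X$, by an $n$-th root of a unit times $\prod t_i^{u_i}$, where $t_i$ is an equation of $D_i$.
\item[2)] The space $H^1(U,\Q_\ell)=H^1(D,\Q_\ell)$ has dimension $2g(U)+c(U)$. The maximal divisible subgroup of $\Hom(\pi,\Q_\ell/\Z_\ell)$ is $H^1(D,\Q_\ell/\Z_\ell)$, and its index is the $\ell$-part of $|\det M|$.
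\item[3)] The group $\pi$ maps onto the free pro-$p'$ group of rank $h(U)$.
\end{itemize}
\end{lem}

\begin{proof}
The sequence in 1) is the localization sequence, and the local description is Kummer theory. Passing to the limit and using \eqref{norm} gives 2). For 3), the map $\pi\to\pi_1(\tilde X)=\pi_1(D)$ is surjective because $\tilde X$ is normal. The group $\pi_1(D)$ is the free profinite product of the $\pi_1(D_i)$ and of a free profinite group of rank $c(U)$. Each $\pi_1(D_i)$ maps onto the pro-$p'$ completion of the surface group of genus $g(D_i)$ \cite[Expos\'es~IX and X]{SGA1}, hence onto the free pro-$p'$ group of rank $g(D_i)$.
\end{proof}

\begin{lem}\label{lempic}
Every class in $\Pic(U)/\ell$ vanishes on some covering.
\end{lem}

\begin{proof}
Represent the class by $L\in\Pic(\tilde X)$ and write $|\det M|=\ell^an$ with $\ell\nmid n$. Then $L^{\ell^an}\cong\sO(Z)\otimes L_0$, where $Z$ is supported on $D$ and $L_0$ has multidegree $0$. As $\Pic(\tilde X)/\ell^{a+1}$ injects into $H^2(\tilde X,\mu_{\ell^{a+1}})$, we can write $L_0=L_1^{\ell^{a+1}}$. The restriction of $L^n\otimes L_1^{-\ell}$ to $U$ is killed by $\ell^a$, so it becomes trivial on a $\mu_{\ell^a}$-torsor. On this torsor $L^n$, and therefore $L$, is an $\ell$-th power.
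\end{proof}

\subsection{The Brauer group}
A class $\alpha\in\Br(U)[\ell]$ has a residue in $H^1(k(D_i),\Z/\ell)$ for each $i$. We say that $\alpha$ {\it ramifies} along $D_i$ if this residue is nonzero. If it ramifies nowhere, then $\alpha$ extends to $\tilde X$. It is then zero, because $\Pic(\tilde X)$ maps onto $H^2(\tilde X,\mu_\ell)$.

By purity, $\alpha|_{W_z}=0$ unless $z$ is a node of $D$. At a node with branches $s=0$ and $t=0$, it is a multiple of the symbol $(s,t)$. If this multiple is nonzero, then $\alpha$ ramifies along both branches.

We call a Galois covering {\it tame on $\tilde X$} if, for every closed point $z\in D$, the image of $\pi_1(W_z)$ in its Galois group is abelian of order prime to $p$. This property is stable under composita. It holds for the Galois closure of a covering obtained by first taking a finite \'etale cover of $\tilde X$, and then a component of a $\mu_n$-torsor over $U$ with $n$ prime to $p$.

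The following lemma splits a class by killing its residues, as in \cite{Sal}.

\begin{lem}\label{lembr}
Let $\alpha\in\Br(U)[\ell]$, and let $V\to U$ be a Galois covering which is tame on $\tilde X$. Assume that $\ell$ divides its ramification index along every $D_i$ along which $\alpha$ ramifies. Then $\alpha|_V=0$.
\end{lem}

\begin{proof}
Choose a resolution $\tilde Y$ dominating $\tilde X$, and let $E$ be an exceptional curve on it. We show that the residue of $\alpha|_V$ along $E$ vanishes. If $E$ maps onto $D_i$, this residue is the pullback of the residue along $D_i$, multiplied by the ramification index. So it is zero.

Suppose that $E$ maps to a point $z$. The spectrum of the henselization of the function field of $V$ at $E$ maps to a connected component $W'$ of $V\times_UW_z$. It is enough to see that $\alpha|_{W'}=0$, and we may assume $\alpha|_{W_z}\ne0$. Then $z$ is a node, $\alpha$ ramifies along both branches, and $W'\to W_z$ is abelian of degree divisible by $\ell$. Hence some $s^at^b$ with $(a,b)\not\equiv(0,0)$ modulo $\ell$ is an $\ell$-th power on $W'$. The symbol $(s,t)$ is a multiple of $(s^at^b,s)$ or of $(s^at^b,t)$, so it vanishes on $W'$.
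\end{proof}

\section{Construction of coverings ramified along the exceptional divisor}

To apply Lemma \ref{lembr} we need coverings which ramify along prescribed exceptional curves and along no curve of $U$. We produce them by making the intersection matrix degenerate modulo $\ell$ on a finite \'etale cover $\tilde X'\to\tilde X$. Such a connected cover is itself a resolution, for the covering $\tilde X'\times_XU$. We denote its intersection matrix by $M'$.

\begin{prop}\label{propgenus}
If $g(U)>0$, there is a Galois covering, tame on $\tilde X$, whose ramification index along every $D_i$ is divisible by $\ell$.
\end{prop}

\begin{proof}
Let $D_1$ have positive genus. Let $Z=\sum a_iD_i$ be the $\Q$-divisor with $Z\cdot D_1=-1$ and $Z\cdot D_i=0$ for $i\ne1$. All $a_i$ are nonzero, so we can choose $m$ such that no $a_i/\ell^m$ lies in $\Z_{(\ell)}$. By \eqref{norm}, there is an \'etale cyclic cover $f:\tilde X'\to\tilde X$ of degree $\ell^m$ such that $D_1'=f^{-1}(D_1)$ is connected.

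The divisor $Z'=\ell^{-m}f^*Z$ has degree $-1$ on $D'_1$ and degree $0$ on the other exceptional curves. None of its coefficients lies in $\Z_{(\ell)}$. Let $n$ be a power of $\ell$ such that $nZ'$ has coefficients in $\Z_{(\ell)}$, and let $u$ be the reduction of $nZ'$ modulo $n$. Then $M'u=0$, and no entry of $u$ is zero. By Lemma \ref{lemab}, $u$ comes from a $\mu_n$-torsor whose ramification index along every exceptional curve is divisible by $\ell$. We take the Galois closure over $U$ of one of its components.
\end{proof}

For the rest of this section we assume $g(U)=0$ and $c(U)>0$. Removing leaves from $\Gamma$ as long as possible, we arrive at the {\it core} $\Gamma_0$. It is the largest subgraph in which all vertices have valency at least $2$. The other vertices span a disjoint union of trees $T$. Each of them is attached to the core by a single edge, which joins a vertex $r_T$ of $T$ to a vertex $v_T$ of $\Gamma_0$.

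Let $M_T$ be the intersection matrix of $T$, and let $e_T$ be the basis vector belonging to $r_T$. We call $T$ {\it $\ell$-good} if $e_T$ lies in the image of $M_T$ modulo $\ell$. This holds whenever $\ell\nmid\det M_T$.

A {\it state} at a vertex $v$ of the core consists of an element $a\in\F_\ell$, an element $a_e\in\F_\ell$ for each edge $e$ of $\Gamma_0$ at $v$, and a vector $w_T\in\F_\ell^T$ for each tree with $v_T=v$, such that
\begin{equation}\label{state}
M_Tw_T+ae_T=0\ \text{ for all such }T,\qquad D_v^2\,a+\sum_ea_e+\sum_Tw_T(r_T)=0.
\end{equation}
These are the equations $Mu=0$ at $v$ and at the vertices of its trees, if $a$ is read as the value of $u$ at $v$, and $a_e$ as its value at the other end of $e$. We glue states by a counting argument of the kind used by Leighton \cite{Lei} and Hempel \cite{Hem}.

\begin{lem}\label{lemstate}
Assume that all trees are $\ell$-good, and let a state at a vertex $v_0$ of the core be given. Then there are a connected finite \'etale $\tilde X'\to\tilde X$, split over each $D_i$, and a vector $u$ over $\F_\ell$ with $M'u=0$, which induces the given state at some vertex above $v_0$.
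\end{lem}

\begin{proof}
Let $S_v$ be the vector space of states at $v$. For an edge $e$ of the core at $v$, the linear map $(a,a_e):S_v\to\F_\ell^2$ is surjective. Indeed, the first equations of \eqref{state} can be solved for any $a$. The last one can then be solved for $a_{e'}$, where $e'$ is another edge of the core at $v$.

Let $N$ be a common multiple of the $|S_v|$. Above $v$ we put $N$ vertices, labelled by states, each state being used $N/|S_v|$ times. Let $e$ join $v$ and $v'$, and let $b,b'\in\F_\ell$. There are $N/\ell^2$ vertices above $v$ with $(a,a_e)=(b,b')$, and equally many above $v'$ with $(a,a_e)=(b',b)$. We join them in pairs. After attaching copies of the trees, we obtain a finite covering graph of $\Gamma$. The labels $a$ and $w_T$ define a vector $u$ on it with $M'u=0$.

Take a connected component in which the given state occurs above $v_0$. It defines a finite \'etale cover of $D$ which is split over each $D_i$, and hence one of $\tilde X$.
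\end{proof}

\begin{prop}\label{propcycle}
Assume that $c(U)>0$ and that $g(V)=0$ for every covering $V$. Then there is a Galois covering, tame on $\tilde X$, whose ramification index along every curve of the core is divisible by $\ell$.
\end{prop}

\begin{proof}
We first show that all trees are $\ell$-good. Suppose that $T$ is not. Since $M_T$ is symmetric, there is a $w\in\F_\ell^T$ with $M_Tw=0$ and $w(r_T)\ne0$.

Choose a prime $\lambda\ge5$, different from $p$, which divides the determinant of no tree. We apply Lemma \ref{lemstate} with $\lambda$ in place of $\ell$. We use the state at $v=v_T$ in which two of the $a_e$ are $1$ and $-1$, and all other entries are $0$. By Lemma \ref{lemab} we obtain a $\mu_\lambda$-torsor over $\tilde X'\times_XU$. It is unramified along a copy $D'_v$ of $D_v$ and along the trees attached to it, and it ramifies along exactly two of the branches which cross $D'_v$.

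Near the preimage of $D'_v$ and of its trees, the normalization of $\tilde X'$ in this torsor is regular, and its exceptional divisor has strict normal crossings. We choose a resolution $\tilde Y$ which does not change it there. The preimage $E$ of $D'_v$ is a smooth connected curve. As $T$ is a tree of rational curves, its preimage consists of $\lambda$ disjoint copies of $T$. Each has intersection matrix $M_T$ and is attached to $E$ at its vertex $r_T$.

Consider the vector on $\tilde Y$ which equals $w,-w,w,-w$ on four of these copies and is $0$ elsewhere. It lies in the kernel of the intersection matrix modulo $\ell$. A corresponding $\mu_\ell$-torsor is unramified along $E$, and induces a cyclic cover of $E$ branched at four points. This cover has positive genus, contrary to our assumption.

Thus Lemma \ref{lemstate} applies to $\ell$. For each vertex $v$ of the core we use a state with $a=1$. This gives a $\mu_\ell$-torsor which ramifies along a curve above $D_v$. The compositum of the Galois closures of these torsors is the required covering.
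\end{proof}

\section{The Theorems}

We keep the assumptions of Section 2. We say that $\pi$ is {\it virtually pro-$p$} if it has an open pro-$p$ subgroup. For $p=1$ this means that $\pi$ is finite. Let $h_\infty$ be the supremum of $h(V)$ over all coverings $V$.

\begin{thm}\label{thmtypes}
The number $h_\infty$ is $0$, $1$ or $\infty$.
\begin{itemize}
\item[1)] $h_\infty=0$ if and only if $\pi$ is virtually pro-$p$.
\item[2)] $h_\infty=1$ if and only if $\pi$ is not virtually pro-$p$, and some open subgroup is an extension of a metabelian group by a normal pro-$p$ subgroup.
\item[3)] $h_\infty=\infty$ if and only if some open subgroup maps onto the free pro-$p'$ group of rank $2$.
\end{itemize}
\end{thm}

\begin{proof}
Assume that $h(V)\ge2$ for some $V$. By Lemma \ref{lemab}, $\pi_1(V)$ maps onto the free pro-$p'$ group of rank $2$. The first Betti numbers of the coverings are then unbounded, so $h_\infty=\infty$. The three conditions on $\pi$ exclude one another. It therefore remains to derive the first from $h_\infty=0$ and the second from $h_\infty=1$.

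Call a finite group {\it triangular} if it has a normal $p$-subgroup with abelian quotient of order prime to $p$. Let $G$ be the group of a Galois covering, acting on an equivariant resolution $\tilde Y$. We claim that a subgroup which fixes a closed point $z$, and preserves an exceptional curve through $z$, is triangular. It acts $k$-linearly on $\mathfrak m_z/\mathfrak m_z^2$ and preserves a line, which gives two characters to $k^\times$. An element of order prime to $p$ in their common kernel acts trivially on $\mathfrak m_z/\mathfrak m_z^2$, hence on all $\mathfrak m_z^j/\mathfrak m_z^{j+1}$. Since its order is invertible, it acts trivially on $\sO_{\tilde Y,z}$ and is the identity. This proves the claim.

Assume $h_\infty=0$. The dual graph of $\tilde Y$ is a tree, so $G$ preserves a vertex or an edge. After blowing up all nodes, $G$ preserves a curve $E\cong\PP^1$. The kernel of $G\to{\rm PGL}_2(k)$ is triangular, hence solvable. By Dickson's classification (see \cite{Fab}), a finite subgroup of ${\rm PGL}_2(k)$ either fixes a point of $\PP^1$, or is dihedral, $A_4$, $S_4$, $A_5$, ${\rm PSL}_2(\F_q)$ or ${\rm PGL}_2(\F_q)$. Thus $G$ has at most one nonabelian composition factor. Moreover, if $G$ is solvable, a subgroup of index at most $24$ fixes a point of $E$, and so is triangular.

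If some Galois covering has a nonsolvable group, we replace $U$ by it. Then all finite quotients of $\pi$ are solvable. The sets of triangular subgroups of index at most $24$ in these quotients form an inverse system of nonempty finite sets. An element of the limit is an open subgroup $H$ of $\pi$ with a normal pro-$p$ subgroup $P$, such that $H/P$ is abelian of order prime to $p$. By Lemma \ref{lemab} 2), applied to the covering defined by $H$, the group $H/P$ is finite. So $\pi$ is virtually pro-$p$.

Assume $h_\infty=1$. By Lemma \ref{lemab} 3), $\pi$ is not virtually pro-$p$. If some covering has $g=1$, we replace $U$ by it. Otherwise we replace $U$ by a covering with $c=1$. Now either all coverings have $(g,c)=(1,0)$, or all have $(g,c)=(0,1)$. In both cases $H^1(U,\Q_\ell)=H^1(V,\Q_\ell)$ for a Galois covering $V$, so $G$ acts trivially on this space.

In the first case, $G$ acts by translations on the unique elliptic curve of $\tilde Y$. In the second, it acts by rotations on the unique cycle of the dual graph. In either case the commutator subgroup $G'$ fixes a point and preserves an exceptional curve through it. So $G'$ is triangular, and $G''$ is a $p$-group. Hence the closed second derived subgroup of $\pi$ is pro-$p$.
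\end{proof}

The class of $\pi$ cannot be read off from its prime to $p$ quotient.

\begin{ex}\label{ex}
Let $C$ be the smooth projective curve $y^p-y=t^m$ over $k$, where $p\nmid m$ and $g(C)=(p-1)(m-1)/2\ge2$. The automorphism $\sigma:y\mapsto y+1$ has a single fixed point $P$. Let $L$ be the pullback of $\sO(1)$ from $C/\sigma=\PP^1$, and let $s$ be an invariant section of $L$ with $s(P)\ne0$. On $Y=\Spec\prod_{j\ge0}H^0(C,L^j)$ define
$$\tau(f)=\sigma(f)(1+s)^{-j}\quad\text{for }f\in H^0(C,L^j).$$
Then $\tau^a(f)=\sigma^a(f)(1+as)^{-j}$, so $\tau$ has order $p$. The projection from the punctured spectrum $V$ to $C$ is equivariant, and $\tau$ acts nontrivially on its fibre $\Spec k((s))$ over $P$. So $V$ is a covering of the punctured spectrum $U$ of $X=Y/\tau$. As $h(V)=g(C)$, we are in case 3).

Let $Q$ be a finite quotient of $\pi$ of order prime to $p$. Then $\pi_1(V)$ maps onto $Q$, and the inertia group $Z\subset Q$ of the exceptional curve $C$ is central \cite{GM}. The group $Q/Z$ belongs to a connected \'etale Galois cover of $C$ with a commuting action of $\tau$. This action is trivial on the fibre over $P$, because $p\nmid|Q|$. So the cover descends to an \'etale cover of $\PP^1$, and $Q=Z$ is abelian. Since $C^2=-p$, Lemma \ref{lemab} 1) shows $Z=1$. Hence $Q=1$.
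\end{ex}

\begin{thm}\label{thmsphere}
Let $F$ be a finite $\pi$-module killed by an integer $n$ prime to $p$.
\begin{itemize}
\item[1)] The map $H^i(\pi,F)\to H^i(U,F)$ is bijective for $i\le2$.
\item[2)] If $\pi$ is not virtually pro-$p$, it is bijective for all $i$. In this case $\pi$ has $\ell$-cohomological dimension $3$ for every $\ell\ne p$, and the pairing
$$H^i(\pi,F)\times H^{3-i}(\pi,F^\vee)\to H^3(\pi,\Z/n)\cong\Z/n$$
is perfect.
\item[3)] The group $\pi$ is not the free profinite product of two nontrivial groups.
\end{itemize}
\end{thm}

\begin{proof}
Put $\mathcal H^i=\varinjlim_VH^i(V,\Z/\ell)$, the limit being taken over the pointed coverings. One has $\mathcal H^1=0$, and $\mathcal H^i=0$ for $i>3$. By the Hochschild--Serre spectral sequence, 1) follows once we know $\mathcal H^2=0$ for all $\ell$.

By the Kummer sequence and Lemma \ref{lempic}, this amounts to showing that a class $\alpha\in\Br(V)[\ell]$ vanishes on some covering of $V$. We may take $V=U$. If some covering has $g>0$, we replace $U$ by it and apply Proposition \ref{propgenus} and Lemma \ref{lembr}.

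Otherwise all coverings have $g=0$. A nonzero residue of $\alpha$ on $D_i\cong\PP^1$ is ramified at two points at least. At each such point $z$ one has $\alpha|_{W_z}\ne0$, so $z$ is a node and $\alpha$ ramifies along the other branch too. The curves along which $\alpha$ ramifies therefore span a subgraph with all valencies at least $2$. If $c(U)=0$, there are no such curves and $\alpha=0$. If $c(U)>0$, they lie in the core, and we apply Proposition \ref{propcycle} and Lemma \ref{lembr}. This proves 1).

We turn to 2). For a morphism of coverings $V_1\to V$, the trace map $H^3(V_1,\Z/\ell)\to H^3(V,\Z/\ell)$ is surjective, since there is no cohomology in degree $4$. Both groups have order $\ell$, so it is bijective. Hence the pullback on $H^3$ is zero whenever $\ell$ divides the degree. If $\pi$ is not virtually pro-$p$, then Theorem \ref{thmtypes} and Lemma \ref{lemab} show that an open subgroup maps onto $\Z_\ell$. So every $V$ has coverings of degree divisible by $\ell$, and $\mathcal H^3=0$. This gives bijectivity in all degrees. The remaining assertions follow from \eqref{dual}.

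For 3), suppose that $\pi=G_1\amalg G_2$, and choose nontrivial finite quotients $Q_j$ of $G_j$. By the Kurosh subgroup theorem \cite[Chapter~IV, \S2]{NSW}, the kernel $H$ of $\pi\to Q_1\times Q_2$ has a free factor which is free profinite of rank $(|Q_1|-1)(|Q_2|-1)$. Write $H=H_0\amalg\hat\Z$. Then $H$ is not virtually pro-$p$, so 2) applies to it. Let $\chi\in H^1(H,\Z/\ell)$ be nonzero and trivial on $H_0$. The restriction $H^3(H,\Z/\ell)\to H^3(H_0,\Z/\ell)$ is bijective \cite[Chapter~IV, \S1]{NSW}. So $\chi$ has zero cup product with all of $H^2(H,\Z/\ell)$, which contradicts 2).
\end{proof}

Over the complex numbers, the vanishing of the cup product used in the next proof is due to Sullivan \cite{Sul}.

\begin{cor}
Assume that $\pi$ is not virtually pro-$p$. Then every finite subgroup of $\pi$ is a $p$-group, and $\pi$ is not the fundamental group of a smooth projective variety over an algebraically closed field.
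\end{cor}

\begin{proof}
The first assertion holds because ${\rm cd}_\ell\,\pi$ is finite for all $\ell\ne p$. For the second, suppose that $\pi=\pi_1(Z)$. Passing to a covering, we may assume $h(U)>0$. Choose $\ell$ invertible on $Z$ and prime to $\det M$. Then $H^1(U,\Z/\ell^m)=H^1(\tilde X,\Z/\ell^m)$, and the restriction from $\tilde X$ to $U$ is zero on $H^2$. So the cup product on $H^1(\pi,\Z/\ell^m)$ vanishes for all $m$, and hence so does the one on $H^1(Z,\Q_\ell)\ne0$. This is impossible, since an ample class on the Albanese variety is a sum of such products and pulls back to a nonzero class on $Z$.
\end{proof}

For $S\subset\sN(U)$, let $\Gamma\setminus S$ be the graph obtained by deleting the vertices in $S$ and the edges at them. Let $\delta(S)$ be the absolute value of the determinant of its intersection matrix. In the next proof we detect curves by the loci where the cohomology of characters jumps, as is done for pencils in complex geometry (see \cite{Ara}).

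\begin{thm}\label{thmrec}
Let $U$ and $U^*$ be the punctured spectra of two singularities as in Section 2, with the same $p$. Let $\theta:\pi\to\pi^*$ be an isomorphism of their fundamental groups. Then $c(U)=c(U^*)$, and there is a bijection $\sN(U)\to\sN(U^*)$, $E\mapsto E^*$, with the following properties.
\begin{itemize}
\item[1)] The curves $E$ and $E^*$ have the same genus.
\item[2)] $\theta$ maps the decomposition groups of $E$ onto those of $E^*$.
\item[3)] If $\Gamma\setminus S$ and $\Gamma^*\setminus S^*$ contain no cycle, then $\delta(S)$ and $\delta(S^*)$ agree up to a power of $p$.
\end{itemize}
\end{thm}

\begin{proof}
We fix $\ell$ and describe all the data in terms of $\pi$. Let $R$ be the maximal divisible subgroup of $\Hom(\pi,\Q_\ell/\Z_\ell)$. By Lemma \ref{lemab}, it equals $H^1(D,\Q_\ell/\Z_\ell)$ and has corank $b=2g(U)+c(U)$. For $E\in\sN(U)$, let $R_E\subset R$ be the kernel of the restriction to $E$. By \eqref{norm}, the $R_E$ are divisible, none is contained in another, and $R/R_E$ has corank $2g(E)$. Put $r=|\sN(U)|$. If $b=0$, then $r=c(U)=0$. So assume $b>0$.

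Embed $\Q_\ell/\Z_\ell$ into $\bar\Q_\ell^\times$, and regard $\chi\in R\setminus\{0\}$ as a local system of rank one. Applying Lemma \ref{lemab} 2) to the \'etale cover of $\tilde X$ defined by $\chi$, we find $H^1(\pi,\chi)=H^1(D,\chi)$. The Euler characteristic of $\chi$ on $D$ is that of the constant sheaf, namely $1-b+|I|$. Moreover $H^0(D,\chi)=0$, and $\dim H^2(D,\chi)$ is the number of components on which $\chi$ is trivial. Hence
\begin{equation}\label{jump}
\dim H^1(\pi,\chi)=b-1-r+|\{E\in\sN(U):\chi\in R_E\}|.
\end{equation}
A divisible group is not a finite union of proper subgroups. So the minimum of \eqref{jump} is $b-1-r$, which determines $r$. The set where the minimum is exceeded is $\bigcup_ER_E\setminus\{0\}$. If $r>0$, the $R_E$ are the maximal divisible subgroups contained in $\bigcup_ER_E$. Thus $\pi$ determines $\sN(U)$, as a set of subgroups of $R$, together with the genera and $c(U)$. This gives the bijection and 1).

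The same description applies to each Galois covering $V$, compatibly with the action of its Galois group. Let $E_1\in\sN(V)$, and consider the maximal divisible subgroup of the preimage of $R_{E_1}$ in $R$. If $E_1$ maps onto $E\in\sN(U)$, this subgroup is $R_E$, since the pullback from $E$ to $E_1$ has finite kernel on $H^1$. If $E_1$ maps to a rational curve or to a point, it is $R$. So the $\pi$-sets of curves above $E$, and the transition maps between them, are determined by $\pi$. The decomposition groups of $E$ are the stabilizers of the points of their inverse limit. This proves 2).

By Lemma \ref{lemab} 2), the prime to $p$ part of the determinant of the intersection matrix of any covering is determined by the corresponding open subgroup. This gives 3) for $S=\emptyset$. Otherwise choose $\chi\in R$ of order $\ell$ such that $\chi\notin R_E$ exactly for $E\in S$. Let $\tilde X'\to\tilde X$ be the corresponding cover. It is connected over each curve in $S$. It is split over the union of the other curves, because $\Gamma\setminus S$ contains no cycle.

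On the vectors which are constant on the fibres of the map of dual graphs, $M'$ acts as $M$ with the rows in $S$ multiplied by $\ell$. On the vectors with sum zero on each fibre, it acts as $\ell-1$ copies of the intersection matrix of $\Gamma\setminus S$. Therefore
$$|\det M'|=\ell^{|S|}\,|\det M|\,\delta(S)^{\ell-1}.$$
The same formula holds for $U^*$ and $\chi\circ\theta^{-1}$, and 3) follows.
\end{proof}

\begin{cor}\label{corgraph}
In the situation of Theorem \ref{thmrec}, assume for both resolutions that
\begin{itemize}
\item[1)] every exceptional curve has positive genus and self-intersection prime to $p$,
\item[2)] two exceptional curves meet in at most one point.
\end{itemize}
Then the two dual graphs, weighted by genera and self-intersections, are isomorphic.
\end{cor}

\begin{proof}
Put $b_i=-D_i^2$. Theorem \ref{thmrec} 3), applied to the complement of $\{D_i\}$, shows that the bijection preserves $b_i$. For the complement of $\{D_i,D_j\}$, the determinant is $b_ib_j$ if the two curves are disjoint, and $b_ib_j-1$ if they meet. Its prime to $p$ part equals $b_ib_j$ in the first case only. So the bijection preserves adjacency.
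\end{proof}

\begin{thebibliography}{99}
\bibitem{Ara} D. Arapura, {\it Geometry of cohomology support loci for local systems I}, J. Algebraic Geom. 6 (1997), 563--597.
\bibitem{Ar} M. Artin, {\it Coverings of the rational double points in characteristic $p$}, in: Complex Analysis and Algebraic Geometry, Iwanami Shoten, Tokyo, 1977, 11--22.
\bibitem{CRST} J. Carvajal-Rojas, K. Schwede, K. Tucker, {\it Fundamental groups of $F$-regular singularities via $F$-signature}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018), 993--1016.
\bibitem{CRY} J. Carvajal-Rojas, T. Yasuda, {\it On the behavior of stringy motives under Galois quasi-\'etale covers}, arXiv:2105.05214.
\bibitem{CS} S. D. Cutkosky, H. Srinivasan, {\it Local fundamental groups of surface singularities in characteristic $p$}, Comment. Math. Helv. 68 (1993), 319--332.
\bibitem{EV} H. Esnault, E. Viehweg, {\it Surface singularities dominated by smooth varieties}, J. reine angew. Math. 649 (2010), 1--9.
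\bibitem{Fab} X. Faber, {\it Finite $p$-irregular subgroups of ${\rm PGL}_2(k)$}, La Matematica 2 (2023), 479--522.
\bibitem{SGA1} A. Grothendieck, {\it Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.
\bibitem{GM} A. Grothendieck, J. P. Murre, {\it The tame fundamental group of a formal neighbourhood of a divisor with normal crossings on a scheme}, Lecture Notes in Math. 208, Springer, 1971.
\bibitem{Hem} J. Hempel, {\it Residual finiteness for $3$-manifolds}, in: Combinatorial Group Theory and Topology, Ann. of Math. Stud. 111, 1987, 379--396.
\bibitem{ILO} L. Illusie, Y. Laszlo, F. Orgogozo (eds.), {\it Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents}, Ast\'erisque 363--364 (2014).
\bibitem{Lei} F. T. Leighton, {\it Finite common coverings of graphs}, J. Combin. Theory Ser. B 33 (1982), 231--238.
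\bibitem{LMM} C. Liedtke, G. Martin, Y. Matsumoto, {\it Torsors over the rational double points in characteristic $p$}, arXiv:2110.03650.
\bibitem{Lip1} J. Lipman, {\it Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES 36 (1969), 195--279.
\bibitem{Lip2} J. Lipman, {\it Desingularization of two-dimensional schemes}, Ann. of Math. 107 (1978), 151--207.
\bibitem{Mum} D. Mumford, {\it The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES 9 (1961), 5--22.
\bibitem{NSW} J. Neukirch, A. Schmidt, K. Wingberg, {\it Cohomology of number fields}, second edition, Springer, 2008.
\bibitem{Neu} W. D. Neumann, {\it A calculus for plumbing applied to the topology of complex surface singularities and degenerating complex curves}, Trans. Amer. Math. Soc. 268 (1981), 299--344.
\bibitem{Sal} D. J. Saltman, {\it Division algebras over $p$-adic curves}, J. Ramanujan Math. Soc. 12 (1997), 25--47.
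\bibitem{Sul} D. Sullivan, {\it On the intersection ring of compact three manifolds}, Topology 14 (1975), 275--277.
\bibitem{Wag} P. Wagreich, {\it Singularities of complex surfaces with solvable local fundamental group}, Topology 11 (1972), 51--72.
\end{thebibliography}

\end{document}
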